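\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathfrak{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}
\title{An exponential bound for the number of indecomposable\\ involutive solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are at most $2^{cn}$ indecomposable involutive non-degenerate solutions of the Yang-Baxter equation of size $n$, up to isomorphism, where $c$ is an absolute constant. This was conjectured by Jedli\v cka and Pilitowska, and it is best possible up to the value of $c$. Moreover, the growth is subexponential exactly when the least prime factor of $n$ tends to infinity. The main new tool is a polylogarithmic bound on the covering radius of the orbits of a large group of isometries of a Hamming space.
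\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation came to algebra from statistical mechanics, and Drinfeld \cite{Dr} proposed to study those of its solutions which merely permute a basis. A \emph{set-theoretic solution} is a triple $(X,\sigma,\tau)$ such that $r(x,y)=(\sigma_x(y),\tau_y(x))$ is a bijection of $X^2$ with
\[
(\mathrm{id}\times r)(r\times \mathrm{id})(\mathrm{id}\times r)=(r\times \mathrm{id})(\mathrm{id}\times r)(r\times \mathrm{id}).
\]
It is \emph{non-degenerate} if all $\sigma_x$ and $\tau_y$ are permutations of $X$, and \emph{involutive} if $r^2=\mathrm{id}$. In that case the permutations $\sigma_x$ determine $r$.

\begin{convention}
By a \emph{solution} we mean a finite non-degenerate involutive set-theoretic solution. Logarithms are to the base $2$, and $\poly(x)$ stands for a quantity bounded by $Cx^C$, for an absolute constant $C$.
\end{convention}

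A solution is \emph{indecomposable} if its \emph{permutation group} $\mathcal{G}(X)=\langle\sigma_x\mid x\in X\rangle$ is transitive. We denote by $\ind(n)$ the number of isomorphism classes of indecomposable solutions of size $n$.

Etingof, Schedler and Soloviev \cite{ESS} proved that $\ind(p)=1$ for a prime $p$. Dietzel, Properzi and Trappeniers \cite{DPT} classified the indecomposable solutions of size $p^2$, and Akg\"un, Mereb and Vendramin \cite{AMV} computed $\ind(n)$ for small $n$. Ced\'o and Okni\'nski \cite{CO23} showed that indecomposable solutions of square-free size are multipermutation solutions, that is, they collapse to a point when elements with equal permutations $\sigma_x$ are repeatedly identified. Other classifications prescribe the permutation group, see for instance \cite{CT,DW}. Estimating the number of solutions of a large size is among the problems listed by Vendramin \cite{V}.

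Jedli\v cka and Pilitowska \cite{JP} described all indecomposable solutions of multipermutation level~$2$ and found that they are unexpectedly numerous: $\ind(n)\geq 2^{n/2}-1$ if $n$ is a power of $2$. They conjectured \cite[Conjecture 6.5]{JP} that the growth of $\ind(n)$ is never faster than exponential. We prove this conjecture.

\begin{theorem}\label{th:main}
There is a constant $c$ such that $\ind(n)<2^{cn}$ for every $n$. More precisely, if $p(n)$ is the least prime factor of $n$, then
\[
\log\ind(n)=O\Big(\frac{n}{\log p(n)}\Big)+o(n).
\]
\end{theorem}

Nothing is assumed about the multipermutation level, the permutation group or the factorization of $n$. In particular, induction over quotients is not available, since there are many simple solutions~\cite{CO21}.

We show instead that every indecomposable solution can be encoded in $O(n)$ bits. The structure group of a solution acts regularly on $\Z^X$, by translations combined with permutations of coordinates, so that its elements are vectors. If a vector $g$ has a small support, then conjugation by $g$ just permutes coordinates on a large subgroup. This allows us to recover most of the permutation attached to $g$ from permutations encoded earlier. The method needs many elements of small support, and they are supplied by the following result on Hamming spaces.

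\begin{theorem}\label{th:radius}
Let $H$ be a group of isometries of the Hamming space of words of length $\nu$ over a finite alphabet. If every orbit of $H$ has density at least $1/m$, then every word is at distance $O(\log^4(2m\nu))$ from every orbit.
\end{theorem}

For the translations by a linear code this is elementary linear algebra. In general, concentration of measure gives only $O(\sqrt{\nu\log m})$, which is too weak for us. Our proof adapts the argument by which Filmus, Hatami, Keller and Lifshitz \cite{FHKL}, using an inequality of Harris \cite{Ha}, bounded the $L_1$ influences of homogeneous functions.

Section \ref{sec:prel} fixes the notation and collects facts on solvable groups. Theorem \ref{th:radius} is proved in Section \ref{sec:radius}. In Section \ref{sec:supp} we generate and encode the subgroups supported on a given set, and in Section \ref{sec:orbits} we find such subgroups with large orbits. Section \ref{sec:code} contains two encodings of a solution. In Section \ref{sec:enum} we show that one of them always applies, which proves Theorem \ref{th:main}.

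\section{Preliminaries}\label{sec:prel}

Throughout, $(X,\sigma,\tau)$ is an indecomposable solution of size $n$, and $n$ is large. The \emph{codimension} of a subgroup is the logarithm of its index, and $H_S$ is the pointwise stabilizer of $S$ in $H$.

\subsection*{Solvable groups}
A primitive solvable group of degree $d$ has order at most $d^4$ (P\'alfy \cite{Pa}, Wolf \cite{Wo}). A finite solvable group $H$ has fewer than $|H|$ maximal subgroups (Wall \cite{Wa}). Hence a subgroup of $H$ of codimension at most $s$, where $s\geq1$, can be specified by $O(s\log|H|)$ bits. Writing exponents in binary along a composition series, we also get a sequence of at most $2\log|H|$ elements whose subproducts exhaust $H$.

If a solvable group $H$ is transitive on a set $O$, we shall use a maximal chain of blocks
\begin{equation}\label{eq:chain}
\{z\}=B_0\subset B_1\subset\dots\subset B_e=O.
\end{equation}
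The stabilizer of $B_j$ acts primitively on the $d_j$ translates of $B_{j-1}$ inside $B_j$, and $\prod d_j=|O|$.

\begin{lemma}\label{lem:few}
Let a finite solvable group $H$, generated by a set $\mathcal{S}$, act on a finite set.
\begin{enumerate}
\item Every orbit $O$ of $H$ is an orbit of a subgroup generated by at most $4\log|O|$ elements of $\mathcal{S}$.
\item If $H$ has $m$ orbits, each of size at most $k$, then there are $O(\log 2k)$ elements, each a product of at most $m$ elements of $\mathcal{S}$, generating a group with at most $2m$ orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P\leq H$ be intransitive on $O$. Choose $j$ such that $P$ is transitive on the translates of $B_j$ but not on those of $B_{j-1}$. The elements preserving every $P$-orbit on the latter form a proper subgroup $H(P)$ of $H$. Adjoining to $P$ any element outside $H(P)$ enlarges the group which the stabilizer of $B_j$ in $P$ induces on the $d_j$ blocks inside $B_j$. This can happen at most $\sum\log d_j^4=4\log|O|$ times.

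(2) Start with $P=1$. In each round choose, for every orbit on which $P$ is intransitive, an element of $\mathcal{S}$ outside the corresponding $H(P)$, and adjoin to $P$ a random subproduct of these elements. It lies outside each $H(P)$ with probability at least $1/2$ (cf.\ \cite{BLS}). After $O(\log 2k)$ rounds $P$ is intransitive on a given orbit with probability at most $1/k$. So the expected number of its orbits is at most $2m$.
\end{proof}

\subsection*{The structure group}
By \cite[Section 2]{ESS}, the group $\mathcal{G}(X)$ is solvable, and the pairs $(e_x,\sigma_x)$ generate a subgroup of $\Z^X\rtimes\Sym(X)$ containing exactly one element $(a,\sigma_a)$ for each $a\in\Z^X$. The vectors $a$ with $\sigma_a=\mathrm{id}$ form an invariant lattice of index $|\mathcal{G}(X)|$. Let $D$ be the exponent of the quotient of $\Z^X$ by this lattice. Then
\begin{equation}\label{eq:D}
\log D=O(\log^2 n).
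\end{equation}
Indeed, every prime dividing $D$ divides the order of one of the primitive groups in \eqref{eq:chain} for $\mathcal{G}(X)$, so there are at most $4\log n$ such primes. The periodic sequence $(\sigma_{je_x}^{-1}(x),\sigma_{je_x}^{-1}(y))$, $j\geq 0$, arises by iterating the map $(x,y)\mapsto(\sigma_x^{-1}(x),\sigma_x^{-1}(y))$, so its period is at most $n^2$. Hence every prime power dividing $D$ is at most $n^2$.

For $T\subseteq X$ let $A^T$ be the set of vectors in $(\Z/D\Z)^X$ with support in $T$. We work in the finite solvable group $\Gamma=A^X$ with the product $gh=g+\sigma_g(h)$. It acts transitively on $X$ by $g(x)=\sigma_g(x)$. Codimensions are taken in $\Gamma$ unless we say otherwise. The \emph{weight} of $g$ is $|\supp g|$. It is subadditive and invariant under inversion, and left multiplications are Hamming isometries. We have
\begin{equation}\label{eq:conj}
g^{-1}hg=\sigma_g^{-1}\big(h+\sigma_h(g)-g\big),\qquad ghg^{-1}=\sigma_g(h)+g-\sigma_{ghg^{-1}}(g),
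\end{equation}
and in particular
\begin{equation}\label{eq:pin}
g^{-1}hg=\sigma_g^{-1}(h)\qquad\text{if $h$ fixes $\supp g$ pointwise.}
\end{equation}

For $H\leq\Gamma$ and $T\subseteq X$ we define the subgroup
\[
H[T]=\{h\in H\cap A^T\mid h(T)=T\}.
\]
A subgroup preserving $T$ acts on $A^T$ by left multiplication followed by projection. If $H$ has codimension $s$ and preserves $T$, then $H[T]$ acts freely on $A^T$ with at most $2^s$ orbits, namely the non-empty sets $Hg\cap A^T$. If $T_1,\dots,T_c$ are disjoint $H$-invariant sets, then the products $h_1\cdots h_c$ with $h_i\in H[T_i]$ are distinct. Therefore
\begin{equation}\label{eq:virt}
|\langle H[T_1],\dots,H[T_c]\rangle|\geq 2^{-cs}\,|A^{T_1\cup\dots\cup T_c}|.
\end{equation}

\begin{convention}
The letter $\Lambda$ always denotes a normal subgroup of $\Gamma$. Its orbits on $X$ are called \emph{fibres}. There are $N$ of them, each of size $k=n/N$, and we put $\rho=\log[\Gamma:\Lambda]+\log n$.
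\end{convention}

\section{The covering radius}\label{sec:radius}

Let $H$, $m$ and $\nu$ be as in Theorem \ref{th:radius} and put $\lambda=\log(2m\nu)$. We consider functions on the Hamming space with the uniform probability measure. Let $M_x$ be the averaging over the coordinate $x$, let $L_x=1-M_x$ and $L=\sum_xL_x$. The operators $L_x$ are commuting orthogonal projections. The operator $L$ commutes with $H$ and has eigenvalues in $\{0,\dots,\nu\}$.

\begin{lemma}\label{lem:grad}
Let $f$ be an $H$-invariant function with values in $[-1,1]$ and let $1/\nu\leq t\leq 1$. Then, for every word $a$,
\[
\sum_x|L_xe^{-tL}f(a)|=O(\lambda^2/t).
\]
\end{lemma}

\begin{proof}
Write $f=\sum_jf_j$ with $Lf_j=jf_j$. Each $f_j$ is constant on the orbits of $H$, hence $\|f_j\|_\infty\leq\sqrt m\,\|f_j\|_2\leq\sqrt m$. Fix a set $Z$ of coordinates and let
\[
T_{\alpha,\beta}=\prod_{x\in Z}(M_x+\alpha L_x)\prod_{x\notin Z}(M_x+\beta L_x).
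\]
For $\alpha,\beta\in[0,1]$ this is an averaging operator, and $T_{\alpha,\beta}f_j$ is homogeneous of degree $j$ in $(\alpha,\beta)$. So the polynomial $P_j(z)=T_{z^2,1}f_j(a)$ satisfies $|P_j(y)|\leq\sqrt m\max(1,|y|)^{2j}$ for all real $y$. For $z=u+iv$ with $v\neq0$, the Poisson inequality in a half-plane gives
\[
\ln|P_j(z)|\leq\ln\sqrt m+\frac{2j}{\pi}\int_{-\infty}^{\infty}\frac{|v|\ln\max(1,|y|)}{(y-u)^2+v^2}\,dy.
\]
If $|z-1|\leq\delta\leq1/4$, then $\ln\max(1,|y|)\leq\delta+\ln(1+|y-u|)$ and the integral is $O(\delta\log(1/\delta))$. Taking $\delta=t/(C\lambda)$ with a large constant $C$, we obtain $|P_j(z)|\leq\sqrt m\,e^{tj}$ on the disc $|z-1|\leq\delta$.

Let $\beta=e^{-t}$ and $\Psi(z)=T_{\beta z^2,\beta}f(a)=\sum_j\beta^jP_j(z)$. Then $|\Psi|\leq(\nu+1)\sqrt m$ on the disc. On its real diameter we have $\beta z^2\leq1$, and so $|\Psi|\leq1$. The two-constants theorem, applied in each half of the disc, yields $\ln|\Psi(z)|\leq O(\lambda|z-1|/\delta)$ for $|z-1|\leq\delta/2$. By Cauchy's estimate on the circle of radius $\delta/(2\lambda)$, we get $|\Psi'(1)|=O(\lambda/\delta)$. Finally,
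\[
\Psi'(1)=2\sum_{x\in Z}L_xe^{-tL}f(a),
\]
and it suffices to take for $Z$ the set of coordinates giving a positive term, and then its complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:radius}]
Let $U$ be a non-empty $H$-invariant set of words, $U_r$ its $r$-neighbourhood and $\theta_r$ the density of $U_r$. The function $f=\max(0,1-\mathrm{dist}(\cdot,U)/r)$ is invariant and $\Var f\geq\theta_0(1-\theta_r)$. Each $L_xf$ is bounded by $1/r$ and vanishes outside $U_r$. We have
\[
\Var f=\int_0^\infty\sum_x\langle L_xe^{-tL}f,L_xf\rangle\,dt.
\]
The range $t\geq1$ contributes at most $e^{-1}\Var f$ and the range $t\leq1/\nu$ at most $\theta_r/r$. Applying Lemma \ref{lem:grad} in between, we get $\Var f=O(\lambda^3\theta_r/r)$. Thus there is $r=O(\lambda^3)$ such that $\theta_r>1/2$ or $\theta_r\geq2\theta_0$, for every $U$.

It follows that the $O(\lambda^4)$-neighbourhood of any orbit has density greater than $1/2$, so any two orbits are at distance $O(\lambda^4)$. All the words of one orbit have the same distance from the other one.
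\end{proof}

\begin{corollary}\label{cor:short}
Let $H\leq\Gamma$ have codimension at most $s$, where $s\geq\log n$, and let $T$ be $H$-invariant. Then every left or right coset of $H$, and every orbit of $H[T]$ on $A^T$, contains an element of weight $O(s^4)$. The group $H[T]$ is generated by elements of weight $O(s^4)$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{th:radius} and inversion. For the second one, join $0$ to $h\in H[T]$ by a path in $A^T$ changing one coordinate at a time, and replace its vertices by nearest elements $h_i$ of $H[T]$. The weight of $h_i^{-1}h_{i+1}$ is the distance between $h_i$ and $h_{i+1}$.
\end{proof}

\section{Subgroups supported on a subset}\label{sec:supp}

\begin{lemma}\label{lem:full}
Let $H\leq\Lambda$ and let $T_0\subseteq T$ be unions of fibres. If $H[T]$ has at most $2^s$ orbits on $A^{T\setminus T_0}$, then by adding at most $s$ fibres to $T_0$ we can obtain a set $T_1\subseteq T$ such that $H[T]$ is transitive on $A^{T\setminus T_1}$.
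\end{lemma}

\begin{proof}
Take a minimal $T_1\supseteq T_0$ with the required transitivity. The stabilizer of $0\in A^{T\setminus T_1}$ is $H[T_1]$, which therefore has at most $2^s$ orbits on $A^{T_1\setminus T_0}$. By minimality it is intransitive on $A^F$ for each fibre $F\subseteq T_1\setminus T_0$. So there are at most $s$ such fibres.
\end{proof}

\subsection*{Generators}
In the next two statements, $T_0$ and $E$ are disjoint subsets of $X$ and $\Xi\subseteq A^{T_0\cup E}$ is a subgroup of $\Gamma$ preserving both. We assume that $s\geq\log2|E|$ and that all orbits of $\Xi$ on $A^E$ have density at least $2^{-s}$. The \emph{$E$-weight} of $g$ is $|E\cap\supp g|$. For $U\subseteq E$ we abbreviate $\Xi[T_0\cup U]$ to $\Xi\langle U\rangle$.

\begin{lemma}\label{lem:double}
Suppose that the setwise stabilizer of $U\subseteq E$ has codimension at most $s$ in $\Xi$. Let $t\in\Gamma$ normalize $\Xi$, preserve $T_0$ and $E$, and have $E$-weight at most $s$. Put $U'=U\cup t^{-1}(U)$ and $K=\Xi\langle U\rangle_{E\cap\supp t}$. Then $\Xi\langle U'\rangle$ lies in the group generated by $\Xi\langle U\rangle$, $t^{-1}Kt$ and $\poly(s)$ elements of $\Xi\langle U'\rangle$ of $E$-weight $\poly(s)$.
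\end{lemma}

\begin{proof}
Call a set \emph{dense} if its density is $2^{-O(s^2)}$. If a group preserves disjoint sets $U_1$ and $U_2$, then an orbit on $A^{U_1\cup U_2}$ projects to $A^{U_2}$ with preimages of equal sizes. So a dense orbit which meets $A^{U_1}$ meets it in a dense set. This set is an orbit of the subgroup of elements with no support in $U_2$.

Let $\Xi'$ be the stabilizer in $\Xi$ of both $U$ and $t^{-1}(U)$. It has codimension at most $2s$ in $\Xi$. By the above, the orbits of $\Xi'\langle U\rangle$ on $A^U$ and those of $\Xi'\langle U'\rangle$ on $A^{U'}$ are dense. As $K$ has codimension at most $s^2$ in $\Xi\langle U\rangle$, its orbit of $0$ is dense in $A^U$. By \eqref{eq:conj}, conjugation by $t$ acts on the $E$-components of elements of $K$ as $\sigma_t^{-1}$. Thus the orbit of $0$ under $t^{-1}Kt\cap\Xi'$ is dense in $A^{t^{-1}(U)}$, and it has a dense intersection with $A^{U'\setminus U}$.

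Let $H=\langle\Xi\langle U\rangle,t^{-1}Kt\rangle\cap\Xi\langle U'\rangle$. Multiplying as in \eqref{eq:virt}, we see that the $H$-orbit of $0$ is dense in $A^{U'}$. Moreover $H$ contains $\Xi'[T_0]$, which has codimension at most $2s$ in the stabilizer $\Xi[T_0]$ of $0$. Hence $H$ has codimension $O(s^2)$ in $\Xi\langle U'\rangle$, and all its orbits on $A^{U'}$ are dense. By Theorem \ref{th:radius} its right cosets in $\Xi\langle U'\rangle$ have representatives of $E$-weight $O(s^8)$. Together with $H$, some $O(s^2)$ of them generate $\Xi\langle U'\rangle$.
\end{proof}

\begin{proposition}\label{prop:gen}
If $F\subseteq E$ is an orbit of $\Xi$, then $\Xi\langle F\rangle$ lies in the group generated by $\Xi[T_0]$ and $\poly(s)$ elements of $\Xi$ of $E$-weight $\poly(s)$.
\end{proposition}

\begin{proof}
Take a chain \eqref{eq:chain} for $\Xi$ on $F$. The group $\Xi\langle\{z\}\rangle$ is generated by elements of $\Xi[T_0]$ and one further element. We pass from $\{z\}$ to $F$ by steps $U\mapsto U\cup t^{-1}(U)$.

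Let $U\subseteq B_j$ be a union of translates of $B_{j-1}$. By averaging, there is $t$ in the stabilizer of $B_j$ for which the step replaces the density of $B_j\setminus U$ in $B_j$ by at most its square. So $O(\log d_j)$ steps lead from $B_{j-1}$ to $B_j$, and there are $O(s)$ steps in all. The subgroup preserving each translate of $B_{j-1}$ inside $B_j$ has index at most $|F|^5$ in $\Xi$. It preserves $U$, and only the coset of $t$ modulo this subgroup matters. By Theorem \ref{th:radius} we may take $t$ of $E$-weight $O(s^4)$. Now apply Lemma \ref{lem:double} at each step, with $O(s^4)$ in place of $s$.
\end{proof}

\begin{corollary}\label{cor:gen}
\begin{enumerate}
\item The group $\Gamma$ has a generating set $\mathcal{S}$ consisting of $\poly(\log n)$ elements of weight $\poly(\log n)$.
\item There is a union $T_0$ of at most $\rho$ fibres such that $\Lambda$ is transitive on $A^{X\setminus T_0}$. For each fibre $F$, adding at most $\log2k$ fibres to $T_0$ gives a set $T_F$ such that $\Lambda[T_F]$ is transitive on $F$. Moreover, $\Lambda[T_0\cup F]\leq\langle\Lambda[T_0],\mathcal{C}_F\rangle$ for a set $\mathcal{C}_F\subseteq\Lambda[T_F]$ of $\poly(\log2k)$ elements of weight $\poly(\rho)$.
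\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Proposition \ref{prop:gen} with $\Xi=\Gamma$, $T_0=\emptyset$ and $F=E=X$.

(2) The set $T_0$ is given by Lemma \ref{lem:full}. For $z\in F$ the group $\Lambda_z$ has at most $k$ orbits on $A^{X\setminus(T_0\cup F)}$. The same lemma gives $T_F\supseteq T_0\cup F$ with $\Lambda_z$ transitive on $A^{X\setminus T_F}$, that is, $\Lambda=\Lambda_z\Lambda[T_F]$. So $\Lambda[T_F]$ is transitive on $F$. If $F\subseteq T_0$, take $\mathcal{C}_F=\emptyset$. Otherwise apply Proposition \ref{prop:gen} to $\Xi=\Lambda[T_F]$ and $E=T_F\setminus T_0$. As $\Xi$ is transitive on $A^E$, we may take $s=O(\log2k)$. Finally, by Corollary \ref{cor:short}, multiplying each generator on the left by a suitable element of $\Lambda[T_0]$ reduces its weight in $T_0$ to $\poly(\rho)$. This does not change its $E$-weight.
\end{proof}

\subsection*{Tables}
We now start to count bits. The points of $X$ are numbered, so that a subset $\Omega\subseteq X$, a map $\Omega\to X$ or, by \eqref{eq:D}, a vector in $A^\Omega$ costs $\poly(\log n)|\Omega|$ bits. For $H\leq\Gamma[\Omega]$, the \emph{table of $H$ on $\Omega$} is the set of pairs $(h,\sigma_h|_\Omega)$ with $h\in H$. It is a subgroup of $A^\Omega\rtimes\Sym(\Omega)$ isomorphic to $H$.

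\begin{lemma}\label{lem:table}
Let $\Xi\leq\Gamma$ have codimension at most $s$, where $s\geq\log n$, and let $\Omega$ be $\Xi$-invariant. Each of the following tables on $\Omega$ costs $\poly(s)|\Omega|$ bits:
\begin{enumerate}
\item that of $\Xi[U']$, given the table of $\Xi[U]$ on $\Omega\cup t(\Omega)$, where $U$, $t$ and $U'\subseteq\Omega$ are as in Lemma \ref{lem:double} with $T_0=\emptyset$ and $E=X$;
\item that of $\Xi[F]$, where $F\subseteq\Omega$ is an orbit of $\Xi$;
\item that of $\Xi[U_1\cup\dots\cup U_c]$, given those of $\Xi[U_i]$, where $c\leq s$ and $U_i\subseteq\Omega$ are $\Xi$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Specify $K$ inside $\Xi[U]$ by Wall's theorem and record $\sigma_t$ on $\Omega$. By \eqref{eq:pin} this gives the table of $t^{-1}Kt$. Record the extra elements of Lemma \ref{lem:double} and their actions on $\Omega$. We now have the table of a group between $\Xi[U']$ and $\Xi[\Omega]$, in which $\Xi[U']$ is recognized by its definition.

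(2) Apply (1) along the steps in the proof of Proposition \ref{prop:gen}.

(3) We may assume the sets $U_i$ disjoint. By \eqref{eq:virt}, at most $cs$ further generators are needed.
\end{proof}

The saving comes from a simple observation. If $g^{-1}vg=v'$ for $v$ in a set $P$, and the permutations of all $v$ and $v'$ are known, then $\sigma_g^{-1}$ is determined on an orbit of $\langle P\rangle$ by its value at one point.

\begin{lemma}\label{lem:save}
Let $\Omega\subseteq T$ be unions of fibres. Let $P\subseteq\Lambda[T]$ be a set of elements supported in $\Sigma\subseteq T$, such that $\langle P\rangle$ has $m$ orbits on $\Omega$. Suppose that $P$, the fibres in $T$ and the table on $T$ of a group containing $\Lambda[T]$ are known. If $\gamma\in\Lambda$ and $P$ fixes $\supp\gamma$ pointwise, then $\sigma_\gamma|_\Omega$ costs $(|\Sigma|+m)\lceil\log k\rceil$ bits.
\end{lemma}

\begin{proof}
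As $\gamma$ preserves the fibres, a value of $\sigma_\gamma^{-1}$ costs $\lceil\log k\rceil$ bits. The values on $\Sigma$ determine the vectors $\gamma^{-1}v\gamma\in\Lambda[T]$ for $v\in P$, by \eqref{eq:pin}. Their permutations are read from the table.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $P\subseteq\Gamma$ generate a group with $m$ orbits on $X$ and put $\widehat P=P\cup\bigcup_{g\in\mathcal{S}}g^{-1}Pg$. Given $\sigma_v$ for all $v\in\widehat P$, the solution costs $\poly(\log n)\,m$ bits.
\end{lemma}

\begin{proof}
For $g\in\mathcal{S}$, record the vector $g$ and $m$ values of $\sigma_g^{-1}$. The pairs $(g,\sigma_g)$ generate the table of $\Gamma$ on $X$, which contains all $(e_x,\sigma_x)$.
\end{proof}

\section{Subgroups with large orbits}\label{sec:orbits}

To apply Lemma \ref{lem:save} we need a small set $T$ such that $\Lambda[T]$ has large orbits even after some points have been fixed.

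\begin{de}
The group $\Gamma$ is \emph{$(s,q)$-robust} if, for every subgroup of codimension at most $s$, at least $9n/10$ points of $X$ lie in orbits of size greater than $q$.
\end{de}

The next lemma is in the spirit of the theorem of Bergman and Lenstra \cite{BL}.

\begin{lemma}\label{lem:BL}
If $\Gamma$ is not $(s,q)$-robust, then it has a normal subgroup of codimension $O(sq\log^2n)$ whose orbits have size at most $2q$.
\end{lemma}

\begin{proof}
Intersecting $O(\log n)$ random conjugates of an offending subgroup, we find a subgroup $H$ all of whose orbits have size at most $q$. Let $d(y,z)$ be the probability that $y$ and $z$ lie in different orbits of a random conjugate of $H$. This is a $\Gamma$-invariant pseudometric whose closed balls of radius $1/2$ have at most $2q$ points. Join $y$ and $z$ if $d(y,z)\leq1/(4q)$. The connected components have at most $2q$ points and form a system of blocks. With positive probability, the intersection of $O(q\log n)$ random conjugates of $H$ separates every two points from different components. It then lies in the kernel of the action on the components, and this kernel is the required subgroup.
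\end{proof}

Fix $q\geq4$ and a positive integer $h$. We say that $H\leq\Gamma$ \emph{spreads} a point $z$ if $|H_Sz|\geq q^4$ with probability at least $1/2$, where $S$ consists of $h$ independent uniform points of $X$. If $H$ spreads $z$, then so does every larger group, and $gHg^{-1}$ spreads $g(z)$ for each $g\in\Gamma$. In particular $H$ spreads the whole orbit $Hz$.

\begin{lemma}\label{lem:spread}
Let $K$ have codimension at most $s$ in $H$, where $s\geq1$. The set $Z$ of points $z$ which are spread by $H$ and satisfy $|Kz|\leq q$ has $O(sn/h)$ elements.
\end{lemma}

\begin{proof}
Let $j=\lceil s\rceil$. If $|Z|\geq Csn/h$ with $C$ large, then $S$ has at least $j$ terms in $Z$ with probability at least $0.9$. For independent uniform $y_0,\dots,y_j\in Z$ we have
\[
\sum_{i=0}^j\EE\log|H_{y_0,\dots,y_{i-1}}y_i|=\EE\log|H\cdot(y_0,\dots,y_j)|\leq s+(j+1)\log q.
\]
The summands do not increase, so the last one is at most $1+\log q$. For a uniform $z\in Z$, Markov's inequality now bounds the probability of $|H_Sz|\geq q^4$ by $0.1+3/8<1/2$, a contradiction.
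\end{proof}

We shall twice use the sampling argument known as Occam's razor \cite{BEHW}: given fewer than $2^r$ events of probability at least $1/2$, there are $r$ sample points such that each event contains one of them.

\begin{lemma}\label{lem:cells}
Let $\Delta\leq\Gamma$ have codimension at most $s$ and let $X$ be partitioned into $c$ cells invariant under $\Delta$. Suppose that $\Gamma$ is $(c(s+h\log^4n),q^4)$-robust. Then, for at least $9n/10$ points $z$, there is a union $T$ of at most $4\log n$ cells such that $\Delta[T]$ spreads $z$.
\end{lemma}

\begin{proof}
There are $2^{O(\log^2n)}$ pairs $(z,T)$. Choose $O(\log^2n)$ samples $S_i$ such that, whenever $\Delta[T]$ does not spread $z$, we have $|\Delta[T]_{S_i}z|<q^4$ for some $i$. Let $\Delta'$ be the pointwise stabilizer of all $S_i$ in $\Delta$, and let $H$ be generated by the groups $\Delta'[W]$ for all cells $W$. By \eqref{eq:virt} and robustness, $|Hz|\geq q^4$ for at least $9n/10$ points $z$. For such a point, Lemma \ref{lem:few}(1) gives $T$ with $\Delta'[T]z\supseteq Hz$. Then $\Delta[T]$ spreads $z$.
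\end{proof}

When there are few fibres, one set $T$ works for a whole fibre. From now on, let
\[
J=\lfloor\log\log\log n\rfloor\qquad\text{and}\qquad\omega=\lceil n^{1/J}\rceil.
\]

\begin{proposition}\label{prop:share}
Suppose that $N$, $\rho$ and $q\geq4$ are bounded by a fixed power of $\log n$ and that $\Gamma$ is $(\omega^{16},q^4)$-robust. Then there are a fibre $B$ and a union $T\supseteq B$ of $O(\log n)$ fibres such that every subgroup of codimension at most $\omega$ in $\Lambda[T]$ has at most $2k/q$ orbits on $B$.
\end{proposition}

\begin{proof}
Take $h=\omega^{15}$. Let $S'$ be a sequence of independent uniform points of $X$ whose length is uniform in $\{0,\dots,\omega^2-1\}$. Say that $H\leq\Lambda$ \emph{fills} $z$ if the expected proportion of the orbit $\Lambda_{S'}z$ lying outside $Hz$ is at most $1/(2q)$. This property has the same monotonicity and invariance as spreading. If $H$ has codimension at most $\omega$ in $\Lambda$, then the telescoping identity from Lemma \ref{lem:spread} gives, for a uniform $z\in X$,
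\[
\EE\log\big(|\Lambda_{S'}z|/|H_{S'}z|\big)\leq\omega/\omega^2.
\]
This is a form of the pinning lemma of \cite{Mo}. It implies that such a group $H$ fills at least $9n/10$ points.

\smallskip\noindent\emph{Step 1: many points are spread and filled by one group $\Lambda[T]$.}
We define subgroups $\Lambda=H_0\geq H_1\geq\dots\geq H_J$. Given $H_j$, let $C_j$ be a set of representatives of least weight for its left cosets in $\Lambda$. Consider the triples $(z,T,m)$, where $z\in X$, $m\leq n$ and $T$ is a union of at most $9\log n$ fibres. Call $c\in C_j$ \emph{good} for the triple if $\Lambda[T]$ spreads and fills $c(z)$, and the $\Lambda[T]$-orbit of $c(z)$ contains at least $m$ points of $cH_jz$. Choose $O(\log^2n)$ elements $c_i\in C_j$ such that, if all of them are good for a triple, then at least half of $C_j$ is good for it. Let $\Delta_j$ be the pointwise stabilizer in $H_j$ of the supports of all $c_i^{-1}$. Let $H_{j+1}$ be generated by the groups $\Delta_j[F]$, for all fibres $F$.

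By Corollary \ref{cor:short} and \eqref{eq:virt}, all these groups have codimension $(\log n)^{O(4^J)}\leq\omega$. There is $j<J$ such that the average of $\log(|H_jz|/|H_{j+1}z|)$ over $X$ is at most $\log\omega$. Then $|H_{j+1}z|\geq\omega^{-3}|H_jz|$ for at least two thirds of the points. By Lemma \ref{lem:cells} we may choose such a point $z$ which is filled by $H_{j+1}$ and spread by $\Delta_j[T]$, for a union $T$ of at most $4\log n$ fibres. Using Lemma \ref{lem:few}(1), enlarge $T$ so that $\Delta_j[T]z\supseteq H_{j+1}z$, and add to it the fibre $B$ of $z$.

By \eqref{eq:pin}, $c_i\Delta_j[T]c_i^{-1}\leq\Lambda[T]$. So every $c_i$, and hence half of $C_j$, is good for $(z,T,|H_{j+1}z|)$. Let $Z$ be the set of points of $B$ spread and filled by $\Lambda[T]$. It is $\Lambda[T]$-invariant, and the sets $cH_jz$ with $c\in C_j$ cover $B$ uniformly. Therefore $|Z|\geq k/(2\omega^3)$.

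\smallskip\noindent\emph{Step 2: from $Z$ to $B$.}
Choose $y$ uniformly in $Z$, and let $\pi$ be the distribution of a uniform point of $\Lambda_{S'}y$. Since $Z$ is filled, we can fix $S'$ so that $\pi(Z)\geq1-1/(2q)$. The measure $\pi$ is $\Lambda_{S'}$-invariant and gives each point mass at most $1/|Z|$.

Let $K$ have codimension at most $\omega$ in $\Lambda[T]$ and let $Y=\{y\in B\mid|Ky|\leq q\}$. It suffices to show that $|Y|<k/q$. Suppose not. By averaging there is $t\in\Lambda$ with $\pi(t^{-1}(Y))\geq1/q$, and so
\[
|t^{-1}(Y)\cap Z|\geq|Z|/(2q)\geq n/\omega^4.
\]
Only the coset $t\Lambda_{S'}$ matters, so by Corollary \ref{cor:short} we may take $t$ of weight at most $\omega^9$. By \eqref{eq:pin}, $t^{-1}K_{\supp t}\,t$ is a subgroup of $\Lambda[T]$, of codimension at most $\omega^{10}$ in it. Its orbits through $t^{-1}(Y)$ have size at most $q$. Lemma \ref{lem:spread} gives $|t^{-1}(Y)\cap Z|=O(n/\omega^5)$, a contradiction.
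\end{proof}

\section{Two encodings of a solution}\label{sec:code}

A solution is \emph{encoded} by a string of bits if its isomorphism class can be recovered from the string. We are thus free to choose the numbering of $X$. In this section $a$ is a sufficiently large absolute constant.

\subsection*{Few fibres}

\begin{proposition}\label{prop:few}
Suppose that $N\geq(\log n)^a$, that $N$ and $\rho$ are bounded by a fixed power of $\log n$, and that $\Gamma$ is $(\omega^{16},(N\rho)^a)$-robust. Then the solution can be encoded in $o(n)$ bits.
\end{proposition}

\begin{proof}
Take $B$ and $T$ from Proposition \ref{prop:share} with $q=(N\rho)^{a/4}$. The exponents in the bounds $\poly(\cdot)$ below do not depend on $a$. The group $\Xi\geq\Lambda$ of elements preserving each fibre in $T$ has codimension $O(\log^2n)$. By Lemma \ref{lem:table}, the table of $\Xi[T]$ on $T$ costs $\poly(\log n)\,n/N=o(n)$ bits.

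By Corollary \ref{cor:short} and Lemma \ref{lem:few}(1), there is a set $P_0\subseteq\Lambda$ of at most $4N\log n$ elements of weight $\poly(\rho)$ such that $\langle P_0\rangle$ is transitive on every fibre. For each fibre $F$ choose $t_F$ of weight $\poly(\rho)$ with $t_F(B)=F$ and $t_B=1$. Number $X$ so that the fibres are intervals and the maps $t_F\colon B\to F$ are increasing. By Lemma \ref{lem:finish} it suffices to encode the actions on $B$ of the elements
\[
\gamma=t_F^{-1}vt_F\in\Lambda,\qquad v\in\widehat{P_0}.
\]
There are $\poly(N\rho)$ of them, each of weight $\poly(\rho)$.

Let $\Delta$ be the pointwise stabilizer in $\Lambda$ of their supports. It has codimension $\poly(N\rho)\leq\omega$. So $\Delta[T]$ has at most $2k/q$ orbits on $B$, and it is generated by elements of weight $\poly(N\rho)$. Lemma \ref{lem:few}(2) gives a set $P\subseteq\Delta[T]$ of $O(\log n)$ elements, of total weight $\poly(N\rho)k/q$, generating a group with at most $4k/q$ orbits on $B$. Recording $P$ and the fibres in $T$ costs $\poly(\log n)|T|=o(n)$ bits. By Lemma \ref{lem:save}, all the elements $\gamma$ together cost $\poly(N\rho)k/q=o(n)$ bits.
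\end{proof}

\subsection*{Many fibres}

\begin{proposition}\label{prop:many}
Suppose that $N\geq\rho^a$. Then the solution can be encoded in
\[
o(n)+n\poly(\log2k)\log k
\]
bits. If, in addition, $k\geq4$ and $\Gamma$ is $(\rho^a,(\log k)^a)$-robust, then $o(n)+O(n/\log k)$ bits suffice.
\end{proposition}

\begin{proof}
We call the situation of the second assertion the robust case. Put
\[
q=(\log k)^{b_0},\qquad\mu=\rho^{b_1},\qquad h=\lceil\rho^{b_2}\rceil,\qquad M=N/\mu,
\]
where $b_0,b_1,b_2,a$ are constants, each sufficiently large in terms of the preceding ones. For a union $W$ of fibres, $\#W$ denotes their number.

\smallskip\noindent\emph{Step 1: cells.}
In a chief series of $\Gamma/\Lambda$ we find normal subgroups $\Lambda\leq U<V$ of $\Gamma$ such that $V/U$ is an elementary abelian $p$-group, the orbits of $U$ have $u\leq M$ fibres, and the orbits of $V$ have $p^ru>M$ fibres. Choose $e\geq0$ and $1\leq\ell<p$ with $M/2<p^e\ell u\leq M$. For $g,g_1,\dots,g_e\in V$ let
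\[
U'=\langle U,g_1,\dots,g_e\rangle,\qquad\Phi=\bigcup_{0\leq i<\ell}g^iU',\qquad\Phi_j=\bigcup_{|i|<j\ell}g^iU'.
\]
For a fibre $F$ we have $\#\Phi F\leq M$ and $\#\Phi_jF\leq2jM$. The number $\#\Phi F$ depends only on the $V$-orbit containing $F$. The element $g$ permutes the $U'$-orbits inside $VF$ either trivially or in cycles of length $p$. So $VF$ splits into at most $2\#VF/\#\Phi F$ \emph{cells} of the form
\[
W=\bigcup_{0\leq i<\ell'}g^iU'F_W,
\]
where $F_W$ is a fibre and $\ell'\leq\ell$.

Choose $g,g_1,\dots,g_e$ independently and uniformly. Any two of the $p^e\ell$ words $g^ig_1^{i_1}\cdots g_e^{i_e}$, with $0\leq i<\ell$ and $0\leq i_j<p$, send $UF$ to the same set with probability $p^{-r}$. The expected number of colliding ordered pairs of words, equal ones included, is therefore at most $2p^e\ell$. By the Cauchy-Schwarz inequality, $\EE(1/\#\Phi F)\leq2/(p^e\ell u)\leq4/M$. Hence we can fix the elements so that $X$ splits into at most $8\mu$ cells.

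At most a quarter of the fibres $F$ have $\#\Phi F<M/32$. Choose a fibre $F_0$ with $\#\Phi F_0\geq M/32$ and put
\[
I=\Phi F_0,\qquad\Omega=\Phi_2F_0,\qquad\text{so that}\qquad n/(32\mu)\leq|I|\leq|\Omega|\leq4n/\mu.
\]
In the robust case Lemma \ref{lem:cells} allows us to require that $\Lambda[T']$ spreads a point of $F_0$, for a union $T'$ of $O(\log n)$ cells.

\smallskip\noindent\emph{Step 2: one table.}
Take $T_0$, $T_F$ and $\mathcal{C}_F$ from Corollary \ref{cor:gen}(2). Every coset of $\Lambda$ meets $A^{T_0}$. Let $V_0$ be the setwise stabilizer of $U'F_0$ in $V$; it preserves each set $g^iU'F_0$. Choose $O(\rho)$ elements of $A^{T_0}$, called \emph{letters}, which represent modulo $\Lambda$ the elements $g^{\pm2^j}$ with $2^j<\ell$, as well as two sequences whose subproducts exhaust $U'/\Lambda$ and $V_0/\Lambda$, respectively. Let $T_1$ be the union of $T_0$ and the sets $\alpha^{-1}(T_0)$, for all letters $\alpha$.

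In the robust case add $T_{F_0}$ to $T'$, so that $\Lambda[T']$ spreads all of $F_0$. For $\varphi\in A^{T_0}$ we have $\varphi\Lambda[T']\varphi^{-1}\leq\Lambda[T_0\cup\varphi(T')]$ by \eqref{eq:conj}. Hence $\Lambda[T_0\cup\Phi_2T']$ spreads all of $\Omega$.

Let $T$ be a union of $O(\rho^2)$ sets $\Phi_3F$ which contains $\Omega$, $T_1$ and, in the robust case, $\Phi_2T'$. We encode the table of $\Lambda[T]$ on $T$ by Lemma \ref{lem:table}. For each of the sets $\Phi_3F$, begin with the table of $\Lambda[F]$ on $\Phi_CT$, where $C$ is a large constant. Perform $O(\rho)$ steps of type (1), with elements of weight $\poly(\rho)$ representing first a sequence whose subproducts exhaust $U'/\Lambda$, and then the powers $g^{\pm2^j}$ with $2^j<3\ell$. They enlarge $F$ to a set containing $\Phi_3F$. The exponents of $g$ have total absolute value $O(\ell)$, so all the sets needed stay inside $\Phi_CT$. Finally apply part (3) of the lemma.

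We also record the fibres in $T$ and the actions of the letters on $\Omega$. The total cost is $\poly(\rho)\,n/\mu$, with an exponent independent of $b_1$, and hence it is $o(n)$.

\smallskip\noindent\emph{Step 3: the main term.}
Let $\mathcal{C}$ be the union of the sets $\mathcal{C}_{F_W}$ over all cells $W$. It has $\mu\poly(\log2k)$ elements, and we encode their actions on $\Omega$. Writing them down directly costs $|\mathcal{C}||\Omega|\lceil\log k\rceil\leq n\poly(\log2k)\log k$ bits.

In the robust case we do better. Let $\Delta$ be the pointwise stabilizer in $\Lambda$ of the supports of all elements of $\mathcal{C}$. Its codimension is $\mu\poly(\rho)$. By Lemma \ref{lem:spread} and the choice of $b_2$, at most $|\Omega|/q$ points of $\Omega$ lie in $\Delta[T]$-orbits of size at most $q$. So $\Delta[T]$ has $m\leq2|\Omega|/q$ orbits on $\Omega$.

By Lemma \ref{lem:full}, $\Delta[T]$ is transitive on $A^{T\setminus T_2}$ for a union $T_2$ of $\mu\poly(\rho)$ fibres. Since $N\geq\rho^a$, we have $|T_2|\leq|\Omega|/q$. By this transitivity, $\Delta[T]$ is generated by elements with at most one point of support outside $T_2$. Lemma \ref{lem:few}(2) then gives a set $P\subseteq\Delta[T]$ of $O(\log k)$ elements, whose supports cover at most $|T_2|+O(m\log k)$ points, such that $\langle P\rangle$ has at most $2m$ orbits on $\Omega$. Recording $P$ costs $o(n)$ bits. By Lemma \ref{lem:save}, the set $\mathcal{C}$ costs
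\[
O\big(|\mathcal{C}||\Omega|\log^2k/q\big)=O(n/\log k)
\]
bits, by the choice of $b_0$.

\smallskip\noindent\emph{Step 4: short words.}
We claim that if $w\in V$ has weight $\poly(\rho)$ and $w(I)\cap I\neq\emptyset$, then $\sigma_w|_I$ costs only $\poly(\rho)k$ further bits.

We have $w\in g^iV_0$ with $|i|<\ell$. So $w=\varphi\gamma$, where $\varphi$ is a product of $O(\rho)$ letters and $\gamma\in\Lambda$ is supported in $\poly(\rho)$ fibres. As $\Lambda$ is transitive on $A^{X\setminus T_0}$, we can remove fibres one at a time: for any union $Y\supseteq T_0$ of fibres,
\begin{equation}\label{eq:remove}
\Lambda[Y\cup F]=\Lambda[T_0\cup F]\,\Lambda[Y].
\end{equation}
Thus $\gamma$ is a product of $\poly(\rho)$ elements of groups $\Lambda[T_0\cup F]$. For a letter $\alpha$, \eqref{eq:conj} and \eqref{eq:remove} give
\[
\Lambda[T_0\cup\alpha(F)]\subseteq\alpha\,\Lambda[\alpha^{-1}(T_0)\cup F]\,\alpha^{-1}\subseteq\alpha\,\Lambda[T_0\cup F]\,\Lambda[T_1]\,\alpha^{-1}.
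\]
Every fibre is the image of some $F_W$ under an element of $\Phi$, hence under a product of $O(\rho)$ letters. It follows that $w$ is a product of $\poly(\rho)$ factors, each being a letter, the inverse of a letter, or an element of $\Lambda[T_1]$ or of some $\Lambda[T_0\cup F_W]$. If the powers of $g$ are written in binary, the successive images of $I$ under the factors stay in $\Omega$.

The groups $\Lambda[T_1]$ and $\langle\Lambda[T_0],\mathcal{C}_{F_W}\rangle$ have order at most $2^{\poly(\rho)k}$, and the permutation groups they induce on $\Omega$ are known from Steps 2 and 3. So each factor costs $\poly(\rho)k$ bits, which proves the claim.

\smallskip\noindent\emph{Step 5: recovering the solution.}
Split $VF_0$ into cells anew, starting with $I$, and carry this partition to each other $V$-orbit by one element of $\Gamma$. We obtain a partition of $X$ into $O(\mu)$ pieces $t_j(I_j)$, where $I_j=\bigcup_{0\leq i<\ell_j}g^iU'F_0\subseteq I$, $t_1=1$ and $I_1=I$. Here $t_j^{-1}t_{j'}\in V$ whenever the two pieces lie in one $V$-orbit. By Corollary \ref{cor:short} we may take all $t_j$ of weight $\poly(\rho)$. Number $X$ so that the pieces are intervals, the sets $I_j$ are initial segments and each $t_j$ is increasing on $I_j$. Record the sizes of the pieces.

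Let $P_0\subseteq V$ consist of at most $\rho$ elements of weight $\poly(\rho)$ which generate $V$ modulo $\Lambda$. Then $\widehat{P_0}\subseteq V$. For $v\in\widehat{P_0}$, the permutation $\sigma_v$ is determined by the actions on $I$ of those elements $w=t_{j'}^{-1}vt_j$ for which $w(I)\cap I\neq\emptyset$. They lie in $V$, so by Step 4 they cost $\mu^2\poly(\rho)k=o(n)$ bits in total. The orbits of $\langle P_0\rangle$ have more than $M$ points. So Lemma \ref{lem:finish} completes the encoding with $\poly(\log n)\,n/M=o(n)$ bits.
\end{proof}

\section{Enumeration}\label{sec:enum}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to encode every indecomposable solution of a large size $n$ in $O(n/\log p(n))+o(n)$ bits.

Let $V$ be minimal among the normal subgroups of $\Gamma$ with fewer than $(\log n)^a$ orbits, and let $V/U$ be a chief factor of $\Gamma$. Let $\Lambda$ be the kernel of the action of $\Gamma$ on the orbits of $U$. Then $N\geq(\log n)^a$. On the set of fibres inside a $V$-orbit, $V$ induces a regular elementary abelian group. So the stabilizer of this orbit induces an affine group, of order $2^{O(\log^2n)}$. Hence $\rho\leq\poly(\log n)$.

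Suppose that $N<\rho^a$. If $\Gamma$ is $(\omega^{16},(N\rho)^a)$-robust, then Proposition \ref{prop:few} finishes the proof. Otherwise we replace $\Lambda$ by the subgroup from Lemma \ref{lem:BL}, for which $k\leq\poly(\log n)$ and $\rho\leq\omega^{17}$. So in any case we may assume that
\[
N\geq\rho^a\qquad\text{and}\qquad\rho\leq\omega^{17}.
\]

Let $k_0$ be a sufficiently large constant. As long as $k>k_0$ and $\Gamma$ is not $(\rho^a,(\log k)^a)$-robust, we again replace $\Lambda$ by the subgroup from Lemma \ref{lem:BL}. This changes $k$ to at most $2(\log k)^a$ and $\rho$ to at most $\rho^{2a+3}$. The process stops after $O(\log^*n)$ steps, where $\log^*$ is the iterated logarithm. Since $(2a+3)^{O(\log^*n)}=o(J)$, we have $\rho=n^{o(1)}$ throughout, and so the inequality $N\geq\rho^a$ persists.

Now Proposition \ref{prop:many} applies. If $k=1$, it gives $o(n)$ bits. If $k\geq2$, it gives $o(n)+O(n/\log k)$ bits, by its first assertion for $k\leq k_0$ and by the second one for $k>k_0$. As $k$ divides $n$, we then have $k\geq p(n)$.
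\end{proof}

Combined with the solutions of level $2$, the theorem tells us exactly when the growth is exponential.

\begin{corollary}
Let $n$ tend to infinity along a sequence. If $p(n)$ is bounded, then $\ind(n)=2^{\Theta(n)}$. Moreover, $\ind(n)=2^{o(n)}$ if and only if $p(n)\to\infty$.
\end{corollary}

\begin{proof}
The upper bounds are in Theorem \ref{th:main}. By \cite[Proposition 6.1 and Remark 6.2]{JP}, we have $\ind(n)\geq(p^{n/p}-p)/(p-1)$ for each prime $p$ dividing $n$.
\end{proof}

We have not tried to optimize the constant $c$, and the value given by our proof is very large. The lower bound above, with $p=3$, shows that $c\geq\frac13\log3$.

\begin{ques}
What is the value of $\limsup_{n\to\infty}\frac1n\log\ind(n)$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AMV}
\"O. Akg\"un, M. Mereb, L. Vendramin, {\it Enumeration of set-theoretic solutions to the Yang-Baxter equation}, Math. Comp. {\bf 91} (2022), 1469--1481.

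\bibitem{BLS}
L. Babai, E.M. Luks, \'A. Seress, {\it Fast management of permutation groups I}, SIAM J. Comput. {\bf 26} (1997), 1310--1342.

\bibitem{BL}
G.M. Bergman, H.W. Lenstra, Jr., {\it Subgroups close to normal subgroups}, J. Algebra {\bf 127} (1989), 80--97.

\bibitem{BEHW}
A. Blumer, A. Ehrenfeucht, D. Haussler, M.K. Warmuth, {\it Occam's razor}, Inform. Process. Lett. {\bf 24} (1987), 377--380.

\bibitem{CT}
M. Castelli, S. Trappeniers, {\it Studying solutions of the Yang-Baxter equation through skew braces, with an application to indecomposable involutive solutions with abelian permutation group}, arXiv:2303.00581.

\bibitem{CO21}
F. Ced\'o, J. Okni\'nski, {\it Constructing finite simple solutions of the Yang-Baxter equation}, Adv. Math. {\bf 391} (2021), 107968.

\bibitem{CO23}
F. Ced\'o, J. Okni\'nski, {\it Indecomposable solutions of the Yang-Baxter equation of square-free cardinality}, arXiv:2212.06753.

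\bibitem{DW}
A. Darlington, M. Wiertel, {\it Indecomposable solutions with permutation brace of size $p^3$ and permutation braces of small sizes}, arXiv:2607.09898.

\bibitem{DPT}
C. Dietzel, S. Properzi, S. Trappeniers, {\it Indecomposable involutive set-theoretical solutions to the Yang-Baxter equation of size $p^2$}, arXiv:2403.18653.

\bibitem{Dr}
V.G. Drinfeld, {\it On some unsolved problems in quantum group theory}, in: Quantum groups, Lecture Notes in Math., vol. 1510, Springer, Berlin, 1992, 1--8.

\bibitem{ESS}
P. Etingof, T. Schedler, A. Soloviev, {\it Set-theoretical solutions to the quantum Yang-Baxter equation}, Duke Math. J. {\bf 100} (1999), 169--209.

\bibitem{FHKL}
Y. Filmus, H. Hatami, N. Keller, N. Lifshitz, {\it On the sum of the $L_1$ influences of bounded functions}, Israel J. Math. {\bf 214} (2016), 167--192.

\bibitem{Ha}
L.A. Harris, {\it A Bernstein-Markov theorem for normed spaces}, J. Math. Anal. Appl. {\bf 208} (1997), 476--486.

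\bibitem{JP}
P. Jedli\v cka, A. Pilitowska, {\it Indecomposable involutive solutions of the Yang-Baxter equation of multipermutation level 2 with non-abelian permutation group}, arXiv:2207.02944.

\bibitem{Mo}
A. Montanari, {\it Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. {\bf 19} (2008), 385--403.

\bibitem{Pa}
P.P. P\'alfy, {\it A polynomial bound for the orders of primitive solvable groups}, J. Algebra {\bf 77} (1982), 127--137.

\bibitem{V}
L. Vendramin, {\it Skew braces: a brief survey}, arXiv:2311.07112.

\bibitem{Wa}
G.E. Wall, {\it Some applications of the Eulerian functions of a finite group}, J. Austral. Math. Soc. {\bf 2} (1961), 35--59.

\bibitem{Wo}
T.R. Wolf, {\it Solvable and nilpotent subgroups of $GL(n,q^m)$}, Canad. J. Math. {\bf 34} (1982), 1097--1111.

\end{thebibliography}
\end{document}
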